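\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtw}{rtw}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf String Graphs: A Short Proof of Product Structure\\ and Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karol proved that a string graph of bounded maximum degree in a fixed surface is a subgraph of the strong product of a bounded-treewidth graph and a path. We give a short proof of this theorem. A greedy rule contracts the arrangement of strings so that each string visits a bounded number of vertices and each vertex is visited by a bounded number of strings. The only substantial result then needed is the product structure theorem for graphs embedded in a surface. One further step makes the treewidth bound polynomial in the maximum degree and the Euler genus, which confirms a conjecture of Karol.
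\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is a \defn{string graph} in a surface $\Sigma$ if one can assign a curve $\gamma_v\subseteq\Sigma$ to each vertex $v$ so that distinct vertices are adjacent exactly when their curves meet. These graphs go back to Benzer~\cite{Benzer59}, Sinden~\cite{Sinden66}, and Ehrlich, Even and Tarjan~\cite{EET76}. A recurring obstacle in their study is that two curves may have to meet many times. Indeed, Kratochv\'il and Matou\v{s}ek~\cite{KM91} constructed string graphs in the plane that need exponentially many crossings.

\subsection{Product Structure Theory}

The \defn{row treewidth} $\rtw(G)$ of a graph $G$ is the least $t$ such that $G$ is contained in $H\boxtimes P$ for a graph $H$ of treewidth at most $t$ and a path $P$~\cite{BDJMW22}. (Section~\ref{sec:prelim} has the remaining definitions.) Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20} bounded this parameter for planar graphs, and more generally for graphs of bounded Euler genus. Dujmovi\'c, Morin and Wood~\cite{DMW23} and Hickingbotham and Wood~\cite{HW24} bounded it for string graphs with boundedly many crossings on each curve. Karol~\cite{Karol25} showed that a bound on the degree is enough.

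\begin{thm}[\cite{Karol25}]\label{thm:karol}
There is a function $f$ such that $\rtw(G)\leq f(\Delta,g)$ for every string graph $G$ of maximum degree at most $\Delta$ in a surface of Euler genus $g$.
\end{thm}

Karol's proof builds a coloured planarisation of the curves. In this graph a curve becomes a walk of unbounded length, and a nested induction bounds the weak diameter of the walk. The proof ends by invoking the theorem of Hendrey, Karol and Wood~\cite{HKW} on weak shallow minors. The resulting function $f$ is at least doubly exponential in $\Delta$.

Two other routes are available in the plane. The first, also in~\cite{Karol25}, uses the redrawing theorem of Schaefer and \v{S}tefankovi\v{c}~\cite{SS04}. The second combines the results on graph powers in~\cite{DMW23} with the theorem of Davies~\cite{Davies25} and of Chang, Conroy, Tan and Zheng~\cite{CCTZ25} that string graphs are quasi-isometric to planar graphs.

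\subsection{A Short Proof}

Our main contribution is a proof of Theorem~\ref{thm:karol} that needs none of these tools. It gives the following explicit form.

\begin{thm}\label{thm:main}
Every string graph $G$ of maximum degree at most $\Delta$ in a surface of Euler genus $g$ satisfies
\[\rtw(G)<8\max\{2g,3\}\,(\Delta+1)^{5\Delta}.\]
\end{thm}

The idea is to contract more than the coloured planarisation does. Treat the curves one colour class at a time. A curve starts a new cell only if it misses all existing cells. Otherwise, the cells that it meets expand along it until it is covered. A cell advances at most one step in $G$ per colour, so it stays near the vertex that started it. After the cells are contracted, every curve has bounded \emph{size}, rather than bounded weak diameter. Product structure then passes from the contracted graph to $G$ by a short argument.

Several ingredients come from earlier work. Ordering the curves by a proper colouring is taken from~\cite{HKW,Karol25}. Comparing a string graph with a partition of its host graph into connected cells is the framework of~\cite{Davies25,CCTZ25}, where much more delicate partitions give distance bounds that do not depend on $\Delta$. The final step (Lemma~\ref{lem:transfer}) is a version of the shortcut and shallow minor theorems of~\cite{DMW23,HW24}; we include a proof, which follows their idea. The new step is the greedy contraction (Lemma~\ref{lem:contract}).

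\subsection{Polynomial Bounds}

Karol~\cite[Section~6]{Karol25} conjectured that $f$ can be taken to be a polynomial, and verified this for intersection graphs of convex sets in the plane. For $g=0$, the quasi-isometry route above gives a polynomial of very large degree. Our method settles the conjecture for all surfaces.

\begin{thm}\label{thm:poly}
Every string graph of maximum degree at most $\Delta\geq1$ in a surface of Euler genus $g$ has row treewidth $\mathcal{O}\big((g+1)^{17}\Delta^{63}\big)$.
\end{thm}

Section~\ref{sec:prelim} collects definitions and standard facts, and Section~\ref{sec:contraction} describes the greedy contraction. Section~\ref{sec:short} completes the proof of Theorems~\ref{thm:karol} and~\ref{thm:main}. Section~\ref{sec:poly}, which is not needed for those theorems, proves Theorem~\ref{thm:poly}. Section~\ref{sec:conclusion} gives an extension and some open problems.

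\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A set of vertices is \defn{connected} if it is non-empty and induces a connected subgraph. A graph is \defn{contained} in $H$ if it is isomorphic to a subgraph of $H$. A \defn{surface} is a sphere with $a$ handles and $b$ cross-caps, and its \defn{Euler genus} is $2a+b$. We regard the plane as part of the sphere. A graph has Euler genus at most $g$ if it embeds in a surface of Euler genus at most $g$. This property is inherited by minors.

A \defn{tree decomposition} of $G$ assigns a \defn{bag} $B(x)\subseteq V(G)$ to each node $x$ of a tree so that each edge has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least $t$ for which $G$ has a tree decomposition with all bags of size at most $t+1$.

The \defn{strong product} $G_1\boxtimes G_2$ has vertex set $V(G_1)\times V(G_2)$, and two distinct vertices are adjacent when in each coordinate they are equal or adjacent. So $G$ is contained in $F\boxtimes K_m$ whenever some map $V(G)\to V(F)$ sends adjacent vertices to equal or adjacent vertices and takes each value at most $m$ times.

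A \defn{representation} of $G$ in a graph $R$ is a family $(R_v:v\in V(G))$ of connected subsets of $V(R)$ such that $R_u\cap R_v\neq\emptyset$ for each edge $uv$ of $G$. It is
\begin{itemize}
\item \defn{exact} if $R_u\cap R_v=\emptyset$ for all distinct non-adjacent $u,v\in V(G)$;
\item \defn{$k$-small} if each set $R_v$ has at most $k$ vertices and each vertex of $R$ lies in $R_v$ for at most $k$ vertices $v$.
\end{itemize}
Graphs with an exact representation in $R$ are the region intersection graphs over $R$ of Lee~\cite{Lee17}. The next two lemmas are folklore.

\begin{lem}\label{lem:discrete}
Every string graph $G$ in a surface $\Sigma$ of Euler genus $g$ has an exact representation in a graph of Euler genus at most $g$.
\end{lem}

\begin{proof}
Fix a metric on $\Sigma$. The curves $\gamma_v$ are compact, so for some $\varepsilon>0$ any two disjoint ones are at distance more than $2\varepsilon$. Let $R$ be the graph of a triangulation of $\Sigma$ whose triangles have diameter at most $\varepsilon$. Let $R_v$ consist of the corners of the closed triangles that meet $\gamma_v$. This set is connected since $\gamma_v$ is. Curves that meet have a triangle in common, and disjoint curves give disjoint sets by the choice of $\varepsilon$.
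\end{proof}

\begin{lem}\label{lem:bags}
If $G$ has a representation $(X_v:v\in V(G))$ in $H$ and each vertex of $H$ lies in $X_v$ for at most $p$ vertices $v$, then $\tw(G)+1\leq p(\tw(H)+1)$.
\end{lem}

\begin{proof}
In an optimal tree decomposition of $H$, replace each bag $B$ by $\{v:X_v\cap B\neq\emptyset\}$. The bags meeting a connected set form a non-empty subtree, and for $uv\in E(G)$ some bag meets $X_u\cap X_v$. So the result is a tree decomposition of $G$.
\end{proof}

In particular, $\tw(H\boxtimes K_p)+1\leq p(\tw(H)+1)$.

We use the product structure theorem for surfaces~\cite{DJMMUW20} in the form given by Distel, Hickingbotham, Huynh and Wood.

\begin{thm}[\cite{DHHW22}]\label{thm:genus}
Every graph of Euler genus at most $g$ is contained in $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$ for some graph $H$ with $\tw(H)\leq3$ and some path $P$.
\end{thm}

Given a linear order of $V(H)$ and an integer $r\geq0$, let $X_r(a)$ be the set of vertices joined to $a$ by a path of length at most $r$ whose smallest vertex is $a$. This set contains every vertex of every such path, so it is connected. The following is the bound on weak colouring numbers due to Grohe, Kreutzer, Rabinovich, Siebertz and Stavropoulos.

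\begin{lem}[\cite{GKRSS18}]\label{lem:wcol}
If $\tw(H)\leq t$ and $r\geq0$, then $V(H)$ has a linear order in which each vertex lies in $X_r(a)$ for at most $\binom{r+t}{t}$ vertices $a$.
\end{lem}

For Theorem~\ref{thm:karol} the weaker bound $(t+1)^r$ suffices, and it is easy to prove. Add edges to $H$ and order $V(H)$ so that the smaller neighbours of each vertex form a clique of size at most $t$. If $h\in X_r(a)$, take a shortest path from $h$ to $a$ whose smallest vertex is $a$. No internal vertex is larger than both of its neighbours on the path, since it could be skipped. Hence the path is decreasing. At most $1+t+\dots+t^r\leq(t+1)^r$ decreasing paths of length at most $r$ start at $h$.

\section{Greedy Contractions}\label{sec:contraction}

The following lemma is the heart of the proof. It involves no topology.

\begin{lem}\label{lem:contract}
Let $G$ have maximum degree at most $\Delta$ and a proper colouring $\phi:V(G)\to\{1,\dots,q\}$. If $G$ has an exact representation $(R_v:v\in V(G))$ in $R$, then $G$ has a $(\Delta+1)^{q-1}$-small representation in a minor of $R$.
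\end{lem}

\begin{proof}
We label vertices of $R$ by vertices of $G$, and never change a label. Process the vertices $v$ of $G$ in non-decreasing order of colour, as follows.
\begin{enumerate}[(a)]
\item If no vertex of $R_v$ has a label yet, give every vertex of $R_v$ the label $v$.
\item Otherwise, repeatedly copy the label of a vertex of $R_v$ to an unlabelled neighbour in $R_v$. Since $R_v$ is connected, this ends with all of $R_v$ labelled.
\end{enumerate}
The vertices with any one label form a connected set. Let $Q$ be the minor of $R$ obtained by deleting the unlabelled vertices and contracting each of these sets to a single vertex, named by its label. Let $A_v\subseteq V(Q)$ be the set of labels on $R_v$. Then $(A_v:v\in V(G))$ is a representation of $G$ in $Q$.

We show by induction on $\phi(v)$ that
\[\dist_G(s,v)\leq\phi(v)-1\qquad\text{for all }s\in A_v.\]
In case~(a) we have $A_v=\{v\}$. In case~(b), each $s\in A_v$ was already on some vertex of $R_v$ before $v$ was processed. That vertex lies in $R_u$ for an earlier vertex $u$, so $s\in A_u$. By exactness $uv\in E(G)$, and hence $\phi(u)<\phi(v)$. Thus $\dist_G(s,v)\leq\dist_G(s,u)+1\leq\phi(u)\leq\phi(v)-1$.

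So $A_v$ lies in the ball of radius $q-1$ around $v$ in $G$, and $\{v:s\in A_v\}$ lies in the ball of radius $q-1$ around $s$. Such a ball has at most $(\Delta+1)^{q-1}$ vertices.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Product Structure of String Graphs}\label{sec:short}

We first show that small representations preserve product structure.

\begin{lem}\label{lem:transfer}
Let $\tw(H)\leq t$ and let $P$ be a path. If $G$ has a $k$-small representation $(A_v:v\in V(G))$ in $H\boxtimes P\boxtimes K_c$, then $G$ is contained in $J\boxtimes P\boxtimes K_{2ck^2}$ for some graph $J$ with $\tw(J)+1\leq(t+1)\binom{k-1+t}{t}$.
\end{lem}

\begin{proof}
Write $P=(0,1,\dots,n)$, and order $V(H)$ by Lemma~\ref{lem:wcol} with $r:=k-1$. For each $v\in V(G)$, choose a vertex of $A_v$ with the smallest $H$-coordinate, and let $h_v$ and $i_v$ be its coordinates in $H$ and $P$. Let $J$ have vertex set $V(H)$ and an edge $h_uh_v$ for each $uv\in E(G)$ with $h_u\neq h_v$.

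Map $v$ to the vertex $(h_v,\lfloor i_v/(2k)\rfloor)$ of $J\boxtimes P$. If $uv\in E(G)$, then $A_u\cup A_v$ is connected and has fewer than $2k$ vertices, so $|i_u-i_v|<2k$. Hence $u$ and $v$ have equal or adjacent images. Each image arises from at most $2kc$ vertices of $H\boxtimes P\boxtimes K_c$, and each of those is chosen by at most $k$ vertices of $G$. So $G$ is contained in $J\boxtimes P\boxtimes K_{2ck^2}$.

The projection of $A_v$ to $H$ is connected, has at most $k$ vertices, and has smallest vertex $h_v$. It therefore lies in $X_r(h_v)$. If $uv\in E(G)$, then $A_u$ meets $A_v$, so $X_r(h_u)$ meets $X_r(h_v)$. Thus $(X_r(a):a\in V(J))$ is a representation of $J$ in $H$, and Lemmas~\ref{lem:bags} and~\ref{lem:wcol} give the bound on $\tw(J)$.
\end{proof}

\begin{thm}\label{thm:general}
Let $G$ be a $q$-colourable graph of maximum degree at most $\Delta$ with an exact representation in a graph of Euler genus at most $g$. Then
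\[\rtw(G)+1\leq8\max\{2g,3\}\,(\Delta+1)^{5(q-1)}.\]
\end{thm}

\begin{proof}
Let $c:=\max\{2g,3\}$ and $k:=(\Delta+1)^{q-1}$. By Lemma~\ref{lem:contract}, $G$ has a $k$-small representation in a graph of Euler genus at most $g$. By Theorem~\ref{thm:genus}, it has one in $H\boxtimes P\boxtimes K_c$ with $\tw(H)\leq3$. By Lemma~\ref{lem:transfer}, $G$ is contained in $(J\boxtimes K_{2ck^2})\boxtimes P$ with $\tw(J)+1\leq4\binom{k+2}{3}\leq4k^3$. Hence $\rtw(G)+1\leq8ck^5$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:karol} and~\ref{thm:main}]
Apply Lemma~\ref{lem:discrete}, and then Theorem~\ref{thm:general} with $q:=\Delta+1$.
\end{proof}

\subsection{Polynomial Row Treewidth}\label{sec:poly}

For fixed $q$, the bound in Theorem~\ref{thm:general} is already polynomial. We reduce to $q=4$ by merging small groups of curves. The groups come from the following result of Alon, Ding, Oporowski and Vertigan.

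\begin{thm}[\cite{ADOV03}]\label{thm:cluster}
For $w,\Delta\geq1$, every graph with treewidth at most $w$ and maximum degree at most $\Delta$ has a (not necessarily proper) vertex $2$-colouring whose monochromatic components have $\mathcal{O}(w\Delta)$ vertices.
\end{thm}

We apply it to each breadth-first search layer, as is standard in clustered colouring. The proof of the next lemma adapts Karol's argument for outerstring graphs~\cite{Karol25}.

\begin{lem}\label{lem:layer}
Let $G$ be a connected graph of maximum degree at most $\Delta$ with an exact representation $(R_v:v\in V(G))$ in a graph $R$ of Euler genus at most $g$. Let $c:=\max\{2g,3\}$, and let $L_i$ be the set of vertices at distance $i$ from a fixed vertex of $G$. Then $\tw(G[L_i])<20c(\Delta+1)^2$ for every $i\geq0$.
\end{lem}

\begin{proof}
If $i\leq1$, then $|L_i|\leq\Delta+1$, so assume that $i\geq2$. Let $Z$ be the union of the sets $R_v$ with $v\in L_0\cup\dots\cup L_{i-2}$. Then $Z$ is connected, and it misses $R_v$ for every $v\in L_i$. Properly colour $G[L_{i-1}\cup L_i]$, using the colours $1,\dots,\Delta+1$ on $L_{i-1}$ and the colours $\Delta+2,\dots,2\Delta+2$ on $L_i$.

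For each coloured vertex $v$, remove from $R_v$ the set $Z$ and all sets $R_u$ where $u$ has smaller colour than $v$. Call the components of what remains the \defn{pieces} of $v$, and give them the colour of $v$. Regard $Z$ as a piece of colour $0$. Vertices of equal colour have disjoint sets, so the pieces partition the union of the sets $R_v$ with $v\in L_0\cup\dots\cup L_i$. Let $Q$ be obtained from $R$ by contracting each piece and deleting all other vertices.

Each coloured vertex $v$ has a neighbour in the previous layer, so at least one vertex was removed from $R_v$. Since $R_v$ is connected, each piece of $v$ is adjacent to a piece of smaller colour. Hence every vertex of $Q$ is within distance $2\Delta+2$ of $Z$. In the product given by Theorem~\ref{thm:genus} for $Q$, at most $4\Delta+5$ vertices of $P$ are therefore used. So $\tw(Q)+1\leq4c(4\Delta+5)\leq20c(\Delta+1)$.

For $v\in L_i$, let $X_v$ be the set of pieces that meet $R_v$. These sets form a representation of $G[L_i]$ in $Q$. None of them contains $Z$, and a piece of $u$ lies in $X_v$ only if $v=u$ or $uv\in E(G)$. Now apply Lemma~\ref{lem:bags} with $p:=\Delta+1$.
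\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G$ be the given graph. Components can be treated separately, so assume that $G$ is connected. Take an exact representation $(R_v:v\in V(G))$ in a graph $R$ from Lemma~\ref{lem:discrete}, and define $c$ and $L_i$ as in Lemma~\ref{lem:layer}. Apply Theorem~\ref{thm:cluster} to each $G[L_i]$, using the colours $1,2$ for even $i$ and $3,4$ for odd $i$. Each monochromatic component of $G$ lies in one layer, and so has at most $m$ vertices for some $m=\mathcal{O}(c\Delta^3)$.

Contract each monochromatic component to obtain a graph $G'$. Then $G'$ is properly $4$-coloured and has maximum degree at most $m\Delta$, and $G$ is contained in $G'\boxtimes K_m$. Assigning the set $\bigcup_{v\in C}R_v$ to each monochromatic component $C$ gives an exact representation of $G'$ in $R$. By Theorem~\ref{thm:general} with $q:=4$,
\[\rtw(G)+1\leq m(\rtw(G')+1)\leq8cm(m\Delta+1)^{15}=\mathcal{O}(c^{17}\Delta^{63}).\qedhere\]
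\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lemmas~\ref{lem:contract} and~\ref{lem:transfer} do not mention surfaces, so the proof extends to other host graphs. Suppose that $G$ has maximum degree at most $\Delta$ and an exact representation in a $K_\ell$-minor-free graph. Lemma~\ref{lem:contract} gives a $k$-small representation $(A_v)$ in a $K_\ell$-minor-free graph $Q$, where $k=(\Delta+1)^\Delta$. After deleting the edges of $Q$ that lie inside no set $A_v$, the maximum degree of $Q$ is at most $k^2$. Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{DEMWW22} proved that the row treewidth of a $K_\ell$-minor-free graph is bounded in terms of $\ell$ and its maximum degree (see~\cite{DHMW26} for a strengthening). By Lemma~\ref{lem:transfer}, $\rtw(G)$ is bounded by a function of $\Delta$ and $\ell$. Can this function be made polynomial in $\Delta$?

Two further questions remain. We have not optimised the exponents in Theorem~\ref{thm:poly}; what are their correct values? Also, Karol~\cite{Karol25} conjectured that a string graph in a surface can be drawn so that the number of crossings on each curve is bounded in terms of its degree and the Euler genus. Our argument does not settle this, because the representation produced by Lemma~\ref{lem:contract} need not be exact.

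\end{document}
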